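\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remarks}[thm]{Remarks}

\def\CP{{\mathbb C\mathbb P}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SW}{SW}

\begin{document}
\title{Infinite order corks by ambient surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gompf's theorem that a closed, simply connected 4--manifold can contain a compact, contractible submanifold whose regluings by the powers of one boundary diffeomorphism are pairwise nondiffeomorphic. We thicken an embedded knot exterior together with a disk bounded by its meridian. This needs no diagram and no computation of framings, homology or fundamental groups. A separate argument embeds each of Gompf's corks so that all the twisted manifolds are irreducible, including the cases he left open.
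\end{abstract}
\maketitle

\section{Introduction}

The difference between two smoothings of a closed, simply connected 4--manifold can be confined to a contractible piece. Akbulut \cite{A} found the first instance of this, and the general statement is due to Curtis, Freedman, Hsiang and Stong \cite{CFHS} and to Matveyev \cite{M}. One then asks how many smoothings a single piece can produce. After work of Tange \cite{T} and of Auckly, Kim, Melvin and Ruberman \cite{AKMR} on finite groups of regluings, Gompf \cite{G} showed that the powers of one boundary diffeomorphism can all give different manifolds. This article gives a simpler proof of his theorem.

\begin{de}
A {\em cork} is a pair $(C,f)$, where $C$ is a compact, contractible, smooth 4--manifold and $f$ is a self-diffeomorphism of $\partial C$. It is {\em trivial} if $f$ extends to a diffeomorphism of $C$. Given an embedding $C\subset X$ in a 4--manifold, its {\em twists} are the manifolds $X_k=(X-\inter C)\cup_{f^k}C$, $k\in\Z$.
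\end{de}

\begin{thm}[Gompf]\label{main}
Some closed, simply connected 4--manifold $X$ contains a cork $(C,f)$ whose twists $X_k$, $k\in\Z$, are all homeomorphic, while no two are diffeomorphic. Consequently, for $k\ne l$ no diffeomorphism $\varphi$ of $C$ satisfies $f^l\circ\varphi=f^k$ on $\partial C$, and $(C,f^k)$ is trivial only for $k=0$.
\end{thm}

The corks have the following form. Let $P$ be the exterior of a knot $\kappa\subset S^3$, and let $I=[-1,1]$. Write $C(\kappa,m)$ for $I\times P$ with a 2--handle added along an $m$--framed meridian in $\{1\}\times P$. This manifold is contractible: it has the homotopy type of $P$ with a thickened meridian disk attached, and that is a 3--ball. Its {\em longitudinal twist} is supported in $I\times\partial P$, where it is a Dehn twist of the annulus $I\times(\text{longitude})$ crossed with the identity of the meridian.

Gompf's family is $C(r,s;m)=C(\kappa(r,-s),m)$. Here $\kappa(r,-s)$ is the double twist knot, the image of one Borromean ring under surgery on the other two with coefficients $-\frac1r$ and $\frac1s$. Its mirror image is $\kappa(s,-r)$. As Gompf notes, the family contains infinitely many homeomorphism types; for example, when $r>0$ the JSJ pieces of $\partial C(r,1;-1)$ are two copies of the exterior of the hyperbolic twist knot $\kappa(r,-1)$. We also recover his theorem on this family, in a slightly stronger form.

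\begin{thm}\label{family}
For any $r,s>0$ and $m\ne0$, Theorem~\ref{main} holds for $C(r,s;m)$ with its longitudinal twist, and with every $X_k$ irreducible.
\end{thm}

\noindent {\em Irreducible} means that every smooth connected sum decomposition has a homotopy sphere as a summand. In \cite{G}, irreducibility is proved when none of $r$, $s$, $|m|$ equals 2, and conjectured otherwise. The proof of Theorem~\ref{family} is not needed for Theorem~\ref{main}.

Much of our setting comes from \cite{G}: knot surgery on twist knots, a punctured torus $\Sigma$ in the knot exterior, three vanishing cycles, and the reduction to finding a contractible manifold with $I\times\partial\Sigma\times S^1$ in its boundary. The simplification is in finding that manifold. Gompf adds three 2--handles to $I\times\Sigma\times S^1$ and drills out two disks. He shows that the result is acyclic by intersecting the disks with a basis of tori, and simply connected by surgering the tori to immersed spheres. The later accounts \cite{A2}, \cite{G2}, \cite{T2}, \cite{Te}, \cite{Zh} follow this construction or translate it into Kirby diagrams. (Dai, Mallick and Zemke \cite{DMZ} detect nontriviality by Floer homology instead, but do not produce the closed manifolds $X_k$.)

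We work one dimension lower. The hypersurface $\Sigma\times S^1$ is abstractly part of the boundary of the 1--handlebody $\Sigma\times D^2$. By handle cancellation, two ambient surgeries turn it into a knot exterior, {\em whatever their framings}. Thus the cork appears at once in the form $C(\kappa,m)$, and there is no need to learn what $\kappa$ and $m$ are. The drilling, the homology computation and the immersed spheres all disappear. The closest earlier step is in Gompf's proof of his second theorem, where he recognizes the cork already built as $C(1,1;-1)$ by tracking the framings of these same two surgeries through a Borromean diagram. We need that calculation only to name the corks in Theorem~\ref{family}. We also place $\Sigma$ in the Clifford torus, so that the annuli leading to the vanishing cycles are coordinate products and no picture is required.

\section{Constructing the corks}

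All manifolds are smooth, and corners are rounded without comment. For a closed, oriented, simply connected 4--manifold $Z$ with $b^+>1$, write the Seiberg--Witten invariant as an element $\SW_Z=\sum_c\SW_Z(c)e^c$ of the group ring of $H_2(Z)$. The number $\|Z\|=\sum_c|\SW_Z(c)|$ is invariant under orientation-preserving diffeomorphisms. The manifolds we compare have equal, nonzero signatures, so there are no other diffeomorphisms between them.

We use the knot surgery theorem of Fintushel and Stern \cite{FS}, in the form stated in \cite[Lecture~3]{FS2}. Let $F\times D^2\subset Z$ be a neighborhood of a torus $F$, and suppose that $Z^\circ=Z-\inter(F\times D^2)$ is simply connected (so $[F]\neq0$). For a knot $K$ with exterior $M$, form $Z_K=Z^\circ\cup(M\times S^1)$ by any gluing that sends the longitude of $K$ to $\partial D^2$. Then $Z_K$ is homeomorphic to $Z$, and, identifying their intersection forms,
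\begin{equation}\label{FS}
\SW_{Z_K}=\pm\SW_Z\cdot\,\Delta_K(e^{2[F]}),
\end{equation}
where $\Delta_K$ is the symmetrized Alexander polynomial.

For Theorem~\ref{main}, let $Z$ be an elliptic K3 surface and $F$ a regular fiber. Then $Z^\circ$ is simply connected, $\SW_Z=1$, and we can write $F=S^1\times S^1$ so that each factor is the vanishing cycle of twelve singular fibers \cite[Sections~3.1 and~8.2]{GS}. Keeping three of the vanishing disks, we have:
\begin{itemize}
\item[$(*)$] $Z^\circ$ contains three disjoint, properly embedded disks, with boundaries in three different tori $F\times\{\text{point}\}$. Two of the boundaries are parallel to the first factor of $F$, and one to the second.
\end{itemize}

The following lemma produces the cork. Let $\Sigma$ be a torus minus an open disk. In its interior, fix circles $a$ and $b$ that cross once, and a point $p$ on neither. Fix distinct points $\theta_a,\theta_b\in S^1$.

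\begin{lem}\label{key}
Let $Q=\Sigma\times S^1$ be embedded in a closed, oriented 4--manifold $X$. Suppose that $a\times\{\theta_a\}$, $b\times\{\theta_b\}$ and $\{p\}\times S^1$ bound disjoint embedded disks $D_a$, $D_b$ and $D_p$ that leave $Q$ normally and have interiors disjoint from $Q$. Then $X$ contains some $C(\kappa,m)$ whose boundary region $I\times\partial P$ is the side $I\times\partial Q$ of a thin bicollar of $Q$.
\end{lem}

\begin{proof}
Thicken $D_a$ to $D_a\times D^2$, meeting $Q$ in $\partial D_a\times D^2$, and replace this solid torus in $Q$ by $D_a\times\partial D^2$. Do the same with $D_b$. We obtain a hypersurface $P\subset X$ that agrees with $Q$ near $\partial Q$ and near $\partial D_p$. Abstractly, $P$ is made from $Q$ by surgery on $a\times\{\theta_a\}$ and $b\times\{\theta_b\}$ with some framings.

Now $\Sigma$ is a disk with two bands, one traversed by $a$ and the other by $b$. So $\Sigma\times D^2$ is a 4--ball with two 1--handles, and 2--handles attached along our two framed circles in $\Sigma\times\partial D^2$ cancel them. The boundary of the resulting 4--ball is
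\[
S^3=P\cup(\partial\Sigma\times D^2).
\]
Hence $P$ is the exterior of a knot $\kappa$. The circle $\partial D_p$ is a meridian, since $p$ can be moved to $\partial\Sigma$ without crossing $a\cup b$. A thin bicollar $I\times P\subset X$, together with a 2--handle around the rest of $D_p$, is the required $C(\kappa,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $S^3$ as a join of two circles: take $T^2\times[-1,1]$, where $T^2=\R^2/\Z^2$ has coordinates $(x,y)$, and collapse the $x$--circles at level $1$ and the $y$--circles at level $-1$. These two levels become a Hopf link $H$, which bounds the annulus $\{x=y\}$. Let $U\subset T^2$ be a small disk about the origin, and $\beta\subset\inter U$ an arc of the diagonal. Deleting the band $\beta\times[-1,1]$ from the annulus leaves a disk. Its boundary $K$ is an unknot, presented as a band sum of the components of $H$. The exterior $M$ of $K$ contains $\Sigma=(T^2-\inter U)\times\{0\}$. In $\Sigma$, take $a=\{y=\frac12\}$, $b=\{x=\frac12\}$ and $p=(\frac14,\frac14)$.

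The sets $a\times[0,1]$ and $b\times[-1,0]$ are disks in $S^3$, each meeting $K$ transversely at its center and nowhere else. The arc $\{p\}\times[0,1]$ misses both disks and meets $K$ only at its endpoint. Therefore
\[
a\times[0,1]\times\{\theta_a\},\qquad b\times[-1,0]\times\{\theta_b\},\qquad \{p\}\times[0,1]\times S^1
\]
meet $M\times S^1$ in three disjoint annuli, running from $Q=\Sigma\times S^1$ to two meridians of $K$ and a copy of $S^1$. Form $X=Z_K$ by matching the meridian and $S^1$ with the first and second factors of $F$. After reparametrizing $\partial D^2$ and sliding the tori $F\times\{\text{point}\}$ along themselves, we may assume that the disks of $(*)$ cap off the three annuli. Lemma~\ref{key} now gives a contractible $C\subset X$ whose boundary contains $A\times S^1$, where $A=\partial U\times[-\epsilon,\epsilon]$. Let $f$ be a Dehn twist of the annulus $A$ crossed with $\id_{S^1}$, extended over $\partial C$ by the identity.

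Since $f$ is supported in $A\times S^1$, twisting by $f^k$ only changes the factor $M$ of $M\times S^1$, regluing it along $A$ by $k$ Dehn twists. These extend over the cylinder $U\times[-\epsilon,\epsilon]$ by rotating its levels, fixing the top and bottom. So $M$ becomes the exterior of the knot $K_k$ obtained by putting $k$ full twists in the band. The longitude is preserved, because $K$ passes through the cylinder algebraically zero times. Thus $X_k=Z_{K_k}$, which is homeomorphic to $Z$.

A crossing change in the band turns $K_{k+1}$ into $K_k$, and smoothing that crossing cuts the band to give $H$. As $H$ has Conway polynomial $\pm z$, the skein relation shows that $K_k$ has Conway polynomial $1+kz^2$, after replacing $f$ by $f^{-1}$ if necessary. That is, $\Delta_{K_k}(t)=kt+(1-2k)+kt^{-1}$. By \eqref{FS},
\[
\|X_k\|=2|k|+|1-2k|=|4k-1|,
\]
and these numbers are distinct for distinct $k\in\Z$. Finally, a diffeomorphism $\varphi$ of $C$ with $f^l\circ\varphi=f^k$ on $\partial C$ extends by the identity to a diffeomorphism $X_k\to X_l$, so $k=l$. The case $l=0$ is the statement about triviality.
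\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Reversing orientation mirrors $\kappa$ and changes the sign of $m$, so assume $m=-n<0$. We repeat the previous proof with a different pair $(Z,F)$. Choose polynomials $g$ and $h$ with simple roots, none on the unit circle, such that the positive real roots of each are exactly $\frac12$ and $2$. Let $g$ have $2r$ roots inside the circle and $2s$ outside, and let $h$ have $2n$ inside and $4$ outside. Let $Z$ be the minimal resolution of the double cover
\[
w^2=g(u)h(v)
\]
of $\CP^1\times\CP^1$. This is the surface $X(r+s,n+2)$ of \cite[Section~7.3]{GS}. It is simply connected with signature $-4(r+s)(n+2)$, and its canonical class $c_Z$ is pulled back from the class of bidegree $(r+s-2,n)$. In particular, $Z$ is minimal and $b^+>1$.

Each unit circle encloses an even number of roots, so the torus $|u|=|v|=1$ lifts to two tori. Let $F$ be one of them, with coordinates $(\arg u,\arg v)$ and normal coordinates $(|u|,|v|)$. In the singular cover, the real square $[\frac12,2]^2$ has as its preimage a sphere that meets $F$ once, transversely. The exceptional curves have simply connected neighborhoods, so altering this sphere near the four corners gives a map $S^2\to Z$ with the same property. Thus the meridian of $F$ is nullhomotopic in $Z^\circ$, and $Z^\circ$ is simply connected.

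For $(*)$, consider the three disks
\begin{align*}
&\{|u|=1,\ v\in[\tfrac12,1]\}\cup\{|u|\le1,\ v=\tfrac12\},\\
&\{|u|=1,\ v\in[1,2]\}\cup\{|u|\ge1,\ v=2\},\\
&\{u\in[1,2],\ |v|=1\}\cup\{u=2,\ |v|\le1\}.
\end{align*}
They are disjoint away from $|u|=|v|=1$. Lift the annular part of each starting at $F$, lift the remaining part to the ramification curve, and intersect with $Z^\circ$. This gives the disks of $(*)$. Over $\{|u|\le1,\ v=\frac12\}$, the function $\xi=w/g(u)$ is a normal coordinate to the ramification curve in $Z$. Since $\xi^2=h(v)/g(u)$, the annulus arrives from a direction that winds $-r$ times. So the first disk has framing $-r$ relative to the product framing of $F\times\partial D^2$. By symmetry, the others have framings $-s$ and $-n$.

We identify the resulting cork as in \cite{G}. The annuli in $M\times S^1$ preserve product framings, so the 2--handle around $D_p$ has framing $m$. The disks $D_a$ and $D_b$ leave $Q$ on opposite sides, so the surgery coefficients are $-r$ and $s$ for one orientation of $Q$. View $T^2\times S^1$ as 0--surgery on the Borromean rings, whose 0--framed meridians are the coordinate circles with their product framings. Then $Q$ is obtained by leaving one component unfilled, and our surgeries are on meridians of the other two. Slam dunks change the coefficients of those two components to $\frac1r$ and $-\frac1s$. Hence $\kappa$ is $\kappa(r,-s)$ or its mirror image, and we obtain the former by interchanging $r$ and $s$ at the outset if necessary. The map $f$ is the longitudinal twist, because $\partial\Sigma$ bounds a copy of $\Sigma$ in $P$.

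A simply connected, minimal algebraic surface with $b^+>1$ has nonzero Seiberg--Witten invariant, and its basic classes are rational multiples of the canonical class \cite{FM}. Generic curves $u=\text{const}$ and $v=\text{const}$ miss $F$, and the first pairs with $c_Z$ to give $2n\ne0$. It follows that $c_Z\cdot[F]=0$, and that $c_Z$ and the nonzero class $[F]$ are linearly independent. No terms combine in the product \eqref{FS}, so $\|X_k\|=|4k-1|\cdot\|Z\|$ again distinguishes the twists.

Any difference of basic classes of $X_k$ lies in the rational span of $c_Z$ and $[F]$, so has nonnegative square. Suppose $X_k$ were reducible. Since $\SW_{X_k}\ne0$, it would have a negative definite summand with $b_2>0$. Donaldson's theorem and the blowup formula for such summands \cite[Section~2.4]{GS} would then give two basic classes whose difference has square $-4$, a contradiction.
\end{proof}

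\begin{Remarks}
(a) In \cite{G}, the corks $(C,f^k)$ are said to be distinct up to diffeomorphism commuting with the maps. Theorem~\ref{main} states this in the sense that follows from distinguishing the twists. One can also make the maps $f^k$ pairwise nonconjugate, by an isotopy of $f$, which does not affect any $X_k$. Take a ball in $\partial C$ away from the support of $f$. Compose $f$ with a radial diffeomorphism supported there that doubles vectors near the center and moves every other interior point outward. The set of Jacobian determinants of $f^k$ at its fixed points is then $\{1,8^k\}$, which determines $k$.

(b) The surface $Z$ in the second proof is a generalized Kummer surface, and $F$ is the analogue of the coordinate tori in the K3 surface used by Gompf and Mrowka \cite{GM}. The three framings are set by counting roots. This is why the value 2, which obstructs the method of tubing into spheres in \cite{G}, needs no special treatment.
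\end{Remarks}

\end{document}
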